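\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\newtheorem*{theoremD}{Theorem~D}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
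\newcommand{\tree}{\mathsf t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Algebraic extriangulated categories cannot be axiomatised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no set of axioms, even infinitary ones, characterises the triangulated or extriangulated categories which admit a dg enhancement, or those which admit a topological one. We construct a triangulated category which is algebraic if and only if the continuum hypothesis holds. We show that countable sets of countable axioms already fail for countable categories. In contrast, for categories with finite groups of morphisms and extensions, algebraicity is characterised by forbidden finite configurations.
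\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{ChenII}, X.~Chen proves an embedding theorem for the exact dg categories of \cite{ChenI}. He deduces that an extriangulated category $\C$ has a dg enhancement if and only if it is extension-closed in an algebraic triangulated category, if and only if it is the quotient of a Quillen exact category by some projective-injective objects. Such a category is called \emph{algebraic}. Each of these conditions asks for a second category from which $\C$ can be obtained, and one would like a criterion which refers to $\C$ alone. For triangulated categories, this is the problem of completing Verdier's axioms so that they single out the categories with an enhancement.

Some axioms are certainly missing. Muro--Schwede--Strickland \cite{MSS} found triangulated categories without models, and Rizzardo--Van den Bergh \cite{RVdB} found one which is linear over a field and has no linear enhancement, cf.~also \cite{Zhang}. Schwede's $n$-order \cite{Schwede} provides an infinite sequence of first-order conditions which hold in all algebraic triangulated categories but do not all hold for finite spectra. Refinements of the octahedral axiom are considered in \cite{BBD,Neeman,Kunzer,Maltsiniotis}. These works leave open whether a sufficiently long list of axioms would be enough. We show that it would not.

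Call an extriangulated category \emph{topological} if it is extension-closed in the homotopy category of a stable $\infty$-category. Algebraic categories are topological. The language $L_{\infty,\kappa}$ extends first-order logic by arbitrary conjunctions and by quantification over fewer than $\kappa$ variables at once, cf.~Subsection~\ref{subsec:axioms}.

\begin{theoremA}[Theorem~\ref{thm:noaxioms}]
Let $k$ be a field and $\kappa$ an infinite regular cardinal. There are $k$-linear triangulated categories $\S$ and $\T$ such that
\begin{itemize}
\item[1)] $\S$ is the perfect derived category of a $k$-algebra;
\item[2)] $\T$ is not topological;
\item[3)] $\S$ and $\T$ satisfy the same sentences of $L_{\infty,\kappa}$.
\end{itemize}
For $\kappa=\aleph_0$, both can be chosen Krull--Schmidt.
\end{theoremA}

Thus any set of axioms valid in all algebraic triangulated categories is also valid in one without a model. Adding the distinguished $n$-triangles of \cite{Kunzer,Maltsiniotis} to the language does not help, cf.~Remark~\ref{rmk:higher}. The same conclusion holds for $0$-Auslander extriangulated categories. In particular, the hypothesis `algebraic' in Chen's theorem on the conjecture of Fang--Gorsky--Palu--Plamondon--Pressland cannot be replaced by axioms, cf.~Corollary~\ref{cor:FGPPP}.

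Our second result shows that the usual axioms of set theory need not decide whether a given category is algebraic.

\begin{theoremB}[Theorem~\ref{thm:CH}]
Over any field, there is an explicitly defined triangulated category which is algebraic if the continuum hypothesis holds, and is not topological if it fails.
\end{theoremB}

The categories $\T$ which we construct for Theorem~A are uncountable. The third result shows that uncountability is not the cause of the difficulty.

\begin{theoremC}[Theorem~\ref{thm:countable}]
Every countable set of sentences of $L_{\omega_1,\omega}$ which holds in all countable algebraic triangulated categories holds in a countable triangulated category which is not topological. In particular, there is a countable triangulated category which is not topological but has the same first-order theory as an algebraic one.
\end{theoremC}

Along the way we find that the union of an increasing sequence of algebraic triangulated categories need not be topological, cf.~Corollary~\ref{cor:union}. Our last result goes in the opposite direction.

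\begin{theoremD}[Theorem~\ref{thm:finite}]
An extriangulated category whose groups of morphisms and extensions are finite is algebraic if and only if each of its finite fragments occurs in an algebraic triangulated category. Among such categories, algebraicity is therefore expressed by a set of first-order sentences.
\end{theoremD}

This applies to categories which are Hom-finite and $\E$-finite over a finite field. We do not settle the case of Hom-finite categories over an infinite field.

Theorems~A, B and C come from one construction. To a square-zero extension of rings $\La\to R$ which splits locally, we attach a triangulated category $\T(\La)$. It is obtained from the perfect complexes over $R[\eps]$ by replacing the endomorphism ring of the cone of $\eps$, and of its shifts, with $\La$. Every finite diagram in $\T(\La)$ comes from a perfect derived category. Yet $\T(\La)$ has an enhancement only if $\La\to R$ splits globally, cf.~Theorem~\ref{thm:criterion}.

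The use of a non-split extension to obstruct models goes back to the ring $\mathbb Z/4$ of \cite{MSS}, and the multiplicativity of induced maps on cones is the theme of \cite{Neeman}. The central element along which we twist is one of those studied by Linckelmann \cite{Linckelmann} and Krause--Ye \cite{KrauseYe}. The continuum hypothesis enters through a theorem of Sierpi\'nski \cite{Sierpinski}; for its earlier role in homological algebra, cf.~\cite{Osofsky}. Theorem~A may be compared with V\'amos's theorem on representable matroids \cite{Vamos}.

The material is arranged as follows. Section~\ref{sec:prelim} collects the facts we need on enhancements, axioms and complexes over the dual numbers. In Section~\ref{sec:twist}, we construct $\T(\La)$ and prove the splitting criterion. Section~\ref{sec:examples} contains three families of locally split extensions. In Section~\ref{sec:applications}, we deduce the four theorems and apply them to $0$-Auslander categories.

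\section{Preliminaries}\label{sec:prelim}

We fix a field $k$ and write $\otimes$ for $\otimes_k$. Rings and their homomorphisms are unital, and modules are right modules. Extriangulated categories \cite{NakaokaPalu} are assumed to be small. A triangulated category is viewed as extriangulated with $\E(C,A)=\Hom(C,\Sigma A)$.

\subsection{Enhancements}

\begin{theorem}[{\cite[Subsection 3.3]{ChenII}}]\label{thm:Chen}
An extriangulated category is equivalent to $H^0(\mathcal A)$ for an exact dg category $\mathcal A$ if and only if it is equivalent to an extension-closed full subcategory of an algebraic triangulated category.
\end{theorem}

The dg nerve of a pretriangulated dg category is a stable $\infty$-category. So algebraic extriangulated categories are topological. By \cite{Klemenc}, so are the homotopy categories of exact $\infty$-categories. The next lemma is the only property of topological categories that we use.

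\begin{lemma}\label{lem:cone}
Let $\C$ be a topological extriangulated category. Suppose that $A\xrightarrow{f}B\xrightarrow{g}C$ and $A\to 0\to A'$ are conflations and that $\Hom(A',B)=0$. Then there is a ring homomorphism
\[
c\colon \{(a,b)\in\End(A)\times\End(B)\mid bf=fa\}\longrightarrow\End(C)
\]
such that $c(a,b)\,g=gb$.
\end{lemma}

\begin{proof}
Embed $\C$ in the homotopy category of a stable $\infty$-category $\mathcal X$. Then $A'\cong\Sigma A$ and $C$ is a cofibre of $f$. The space of endomorphisms of $f$ in $\mathrm{Fun}(\Delta^1,\mathcal X)$ is the homotopy pullback of $\Map(A,A)$ and $\Map(B,B)$ over $\Map(A,B)$. Since $\pi_1\Map(A,B)=\Hom(\Sigma A,B)=0$, its ring of components is the source of $c$. The cofibre functor $\mathrm{Fun}(\Delta^1,\mathcal X)\to\mathcal X$ is exact and hence induces a ring homomorphism to $\End(C)$. The last equality expresses the naturality of the map from $B$ to the cofibre.
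\end{proof}

\begin{lemma}\label{lem:ultra}
An ultraproduct of algebraic triangulated categories is algebraic.
\end{lemma}

\begin{proof}
Take the ultraproduct of pretriangulated dg enhancements, degree by degree. It has shifts and cones, formed componentwise. Ultraproducts of abelian groups are exact, so $H^0$ commutes with this construction.
\end{proof}

\subsection{Axioms}\label{subsec:axioms}

We regard a triangulated category as a relational structure whose elements are its objects and morphisms. There are relation symbols for source, target, identities, composition, addition, the functor $\Sigma$ and the distinguished triangles. For an extriangulated category, the elements are the objects, morphisms and extensions. The symbols for $\Sigma$ and the triangles are then replaced by symbols for the bimodule structure of $\E$ and for the relation `this sequence realises this extension'.

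For an infinite regular cardinal $\kappa$, the formulas of $L_{\infty,\kappa}$ have fewer than $\kappa$ free variables. They are built from atomic formulas by negation, conjunction of arbitrary sets of formulas, and quantification over fewer than $\kappa$ variables. Every set of first-order or infinitary sentences lies in some $L_{\infty,\kappa}$. The fragment of $L_{\infty,\aleph_0}$ in which conjunctions are countable is denoted by $L_{\omega_1,\omega}$. We refer to \cite{Hodges} for these notions and for ultraproducts.

\subsection{Complexes over the dual numbers}

Put $k[\eps]=k\oplus k\eps$ with $\eps^2=0$. For $\ell\geq 1$, let $X_\ell$ be the complex
\[
k[\eps]\xrightarrow{\eps}\cdots\xrightarrow{\eps}k[\eps]
\]
with $\ell$ terms, ending in degree $0$. Let $\I$ be the full subcategory of $\H^b(\proj k[\eps])$ on the objects $\Sigma^nX_\ell$, where $n\in\mathbb Z$ and $\ell\geq1$. These objects are pairwise non-isomorphic, and their endomorphism algebras are local with residue field $k$. The functor $\Sigma$ is an automorphism of $\I$. We put $T=X_1$ and $Z=X_2$, so that there is a triangle
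\begin{equation}\label{eq:triangle}
T\xrightarrow{\eps}T\xrightarrow{g}Z\longrightarrow\Sigma T,\qquad g\neq 0 .
\end{equation}
A direct computation gives $\End(Z)=k\oplus k\omega$ with $\omega^2=0$, where $\omega$ is multiplication by $\eps$ in degree $0$ and vanishes in degree $-1$.

\begin{lemma}\label{lem:socle}
The composite of $\omega$ with any radical morphism of $\I$, in either order, is zero.
\end{lemma}

\begin{proof}
As $k[\eps]$ is symmetric, the identity is a Serre functor of $\H^b(\proj k[\eps])$. Hence there is a linear form $t$ on $\End(Z)$ such that, for every $X$, the pairing $(u,v)\mapsto t(uv)$ between $\Hom(X,Z)$ and $\Hom(Z,X)$ is perfect. If $u$ or $v$ is radical, then $uv\in k\omega$, and so $\omega uv=0=uv\omega$. Thus $\omega u=0$ if $u$ is radical, and $v\omega=0$ if $v$ is radical.
\end{proof}

For a preadditive category $\mathcal B$, let $\Kar(\mathcal B)$ be the idempotent completion of its additive hull. Its objects are the pairs $(\underline X,e)$, where $\underline X$ is a finite list of objects and $e$ is an idempotent matrix of morphisms. Its morphisms $(\underline X,e)\to(\underline Y,e')$ are the matrices $f$ with $f=e'fe$.

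A ring $R$ is \emph{regular}, in the sense of von Neumann, if every $r\in R$ satisfies $r=rsr$ for some $s\in R$. This property passes to matrix rings, products and directed unions. If $R$ is regular, then $\proj R$ is an abelian category in which all short exact sequences split.

\begin{lemma}\label{lem:decomposition}
Let $R$ be a regular $k$-algebra. The functor $X\mapsto X\otimes R$ induces an equivalence
\[
\K_R\colon\Kar(\I\otimes R)\xrightarrow{\sim}\H^b(\proj R[\eps]).
\]
The pairs $(\underline X,e)$ whose list involves only $T$, $Z$ and $\Sigma T$ correspond to $\H^{[-1,0]}(\proj R[\eps])$.
\end{lemma}

\begin{proof}
We have $\Hom(X\otimes R,Y\otimes R)=\I(X,Y)\otimes R$, and the target is idempotent complete. So we obtain a fully faithful functor.

A bounded complex has terms $P^n[\eps]$ with $P^n\in\proj R$, and differential $d_0+\eps d_1$. Since $d_0$ is the sum of an isomorphism and a zero map, we can split off a contractible summand in each degree and assume that $d_0=0$. Then $(P^n,d_1)$ is a representation of a linear quiver in $\proj R$. Let $a$ be minimal with $P^a\neq0$, and let $b\geq a$ be maximal such that $P^a\to P^b$ is non-zero. Let $P$ be a complement to the kernel of this map. It generates a subrepresentation $P=\cdots=P$ in degrees $a,\dots,b$, which splits off by means of a retraction $P^b\to P$. On a complement, the map from degree $a$ to degree $b$ vanishes. Repeating this finitely often, we write the complex as a sum of complexes $X\otimes P$ with $X\in\I$. This proves density.

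A summand of a complex concentrated in degrees $-1$ and $0$ can only involve $X=T$, $Z$ or $\Sigma T$, as one sees by reducing modulo $\eps$. This gives the last assertion.
\end{proof}

\section{Triangulated categories from square-zero extensions}\label{sec:twist}

\begin{definition}
A \emph{thickening} is a $k$-algebra $\La$ with a central element $\eta$ such that the annihilator of $\eta$ is $\eta\La$ and the quotient $R=\La/\eta\La$ is regular. We write $\lambda\mapsto\bar\lambda$ for the projection. A \emph{morphism} of thickenings is a ring homomorphism which preserves $\eta$ and induces a $k$-linear map on the quotients.

A \emph{section} of $\La$ is a ring homomorphism $\sigma\colon R\to\La$ with $\overline{\sigma(r)}=r$. It need not be $k$-linear. We say that $\La$ is \emph{split} if it has a section, and \emph{locally split} if it is a directed union of split subthickenings.
\end{definition}

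A section determines an isomorphism of thickenings $R[\eta]\xrightarrow{\sim}\La$, where $\eta^2=0$. We will attach to each thickening $\La$ a $k$-linear category $\T(\La)$ and a full subcategory $\C(\La)$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:criterion}
Let $\La$ be a locally split thickening. Then $\T(\La)$ is triangulated and $\C(\La)$ is extension-closed in it. The following statements are equivalent:
\begin{itemize}
\item[1)] $\La$ is split;
\item[2)] $\T(\La)$ is triangle equivalent to $\H^b(\proj R[\eps])$;
\item[3)] $\C(\La)$ is equivalent to $\H^{[-1,0]}(\proj R[\eps])$ as an extriangulated category;
\item[4)] one of $\T(\La)$ and $\C(\La)$ is algebraic;
\item[5)] one of $\T(\La)$ and $\C(\La)$ is topological.
\end{itemize}
If $\La$ has a $k$-linear section, the equivalences in 2) and 3) can be chosen $k$-linear.
\end{theorem}

The proof follows Lemma~\ref{lem:triangles}.

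\subsection{Construction of the category}

Let $\La$ be a thickening with quotient $R$. Let $\J$ be the ideal $(\rad\I)\otimes R$ of $\I\otimes R$. We define a category $\I_\La$ with the objects of $\I$ by
\[
\I_\La(X,Y)=\begin{cases}\La&\text{if $X=Y=\Sigma^nZ$ for some $n$,}\\ \I(X,Y)\otimes R&\text{otherwise.}\end{cases}
\]
In the first case, we identify $\J(X,X)=k\,\Sigma^n\omega\otimes R$ with $\eta\La$ via $\Sigma^n\omega\otimes\bar\lambda\mapsto\eta\lambda$. Two endomorphisms of $\Sigma^nZ$ are composed in $\La$. Every other composite is computed in $\I\otimes R$, after replacing a factor $\lambda\in\La$ by $1\otimes\bar\lambda$. If such a composite is an endomorphism of $X=\Sigma^nZ$, then it factors through another object and so lies in $\J(X,X)=\eta\La$.

This composition is associative. Indeed, a triple product with all factors in one copy of $\La$ is computed in $\La$. Any other triple product is computed in $\I\otimes R$ for both bracketings. The only point to check is that an intermediate result in $\eta\La$ is replaced by $0$ when it is composed with a morphism to or from another object. By Lemma~\ref{lem:socle}, this agrees with the product in $\I\otimes R$.

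Let $\Sigma$ act as $\Sigma\otimes1$, and as the identity on the copies of $\La$. This is an automorphism of $\I_\La$. We put
\[
\T(\La)=\Kar(\I_\La).
\]
We let $\C(\La)$ be the full subcategory of the pairs $(\underline X,e)$ whose list involves only $T$, $Z$ and $\Sigma T$. These constructions are strictly functorial in $\La$ and commute with directed unions. For $\La=R[\eta]$, we have $\I_\La=\I\otimes R$. By Lemma~\ref{lem:decomposition}, we may thus identify $\T(R[\eta])$ with $\H^b(\proj R[\eps])$.

\subsection{The triangulation}

Let $\N\subset\J$ be the ideal of $\I_\La$ formed by the subgroups $\eta\La\subset\I_\La(\Sigma^nZ,\Sigma^nZ)$. We use the same letters for the induced ideals of $\T(\La)$. We have $\N\J=0=\J\N$. The quotient $\I_\La/\N$ depends only on $R$, and so does $\J$ as a bimodule over this quotient.

Given an object $A=(\underline X,e)$ of $\T(\La)$, choose an idempotent matrix $e'$ over $\I_{R[\eta]}$ which agrees with $e$ modulo $\N$. This is possible since $\N^2=0$. Put $A'=(\underline X,e')$ and $(\Sigma A)'=\Sigma A'$. Then $\J(A,B)=\J(A',B')$ as sets of matrices. If $e''$ is another choice, then $e''e'$ is an isomorphism $(\underline X,e')\to(\underline X,e'')$, and composing with it does not change matrices in $\J$. Therefore the following definition is independent of the choices.

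\begin{definition}
A sequence $A\to B\to C\to\Sigma A$ in $\T(\La)$ is \emph{standard} if its three morphisms lie in $\J$ and the same matrices form a distinguished triangle $A'\to B'\to C'\to\Sigma A'$ in $\H^b(\proj R[\eps])$. It is \emph{trivial} if it is a finite sum of rotations of sequences $A\xrightarrow{1}A\to0\to\Sigma A$. It is a \emph{distinguished triangle} if it is isomorphic to the sum of a standard and a trivial sequence.
\end{definition}

\begin{lemma}\label{lem:triangles}
The following statements hold.
\begin{itemize}
\item[a)] A morphism of thickenings $\La_1\to\La_2$ induces a functor $\T(\La_1)\to\T(\La_2)$ which commutes with $\Sigma$ and preserves distinguished triangles.
\item[b)] If $\La$ is the directed union of subthickenings $\La_S$, then every distinguished triangle of $\T(\La)$ is a distinguished triangle of some $\T(\La_S)$.
\item[c)] The distinguished triangles of $\T(R[\eta])$ are those of $\H^b(\proj R[\eps])$.
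\end{itemize}
\end{lemma}

\begin{proof}
a) On $\J$, and modulo $\N$, the functor is given by the map $R_1\to R_2$ between the quotients. Base change from $R_1[\eps]$ to $R_2[\eps]$ is a triangle functor. So standard sequences are preserved, and trivial ones clearly are.

b) That a sequence is distinguished is witnessed by finitely many matrices satisfying finitely many equations. These are an isomorphism with a sum as in the definition, the idempotents $e'$, and a homotopy equivalence with a mapping cone. They are all defined, and the equations hold, over some $\La_S$ and its quotient.

c) Standard and trivial sequences are triangles of $\H^b(\proj R[\eps])$. For the converse, let $f\colon A\to B$ be a morphism. The ideal $\J$ is nilpotent in $\End(A\oplus B)$, and the quotient is a corner of a finite product of matrix rings over $R$, hence regular. So there are a morphism $s\colon B\to A$ and an idempotent $p\in\End(A)$ with $fsf\equiv f$ and $p\equiv sf$ modulo $\J$. Since $psfp\equiv p$, the restriction of $f$ to the image of $p$ is a split monomorphism. Moreover $f(1-p)\in\J$. Hence $f$ is isomorphic to $1\oplus f'$ with $f'\in\J$.

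Accordingly, a triangle on $f$ is the sum of a trivial one and a triangle on $f'$. We rotate and repeat this for the other two morphisms. Components of morphisms in $\J$ lie in $\J$, so the remaining summand is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\La$ is split. Apply Lemma~\ref{lem:triangles}~a) to an isomorphism $R[\eta]\cong\La$ and to its inverse. Together with part~c) and Lemma~\ref{lem:decomposition}, this shows that $\T(\La)$ is triangulated and that 2) and 3) hold. The equivalences are $k$-linear if the section is.

Now let $\La$ be the directed union of split thickenings $\La_S$. By Lemma~\ref{lem:triangles}~a) and b), the category $\T(\La)$ with its triangles is the directed union of the triangulated categories $\T(\La_S)$. Each axiom of triangulated categories concerns finitely many morphisms, so $\T(\La)$ is triangulated. For the same reason, $\C(\La)$ is closed under extensions up to isomorphism.

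We have seen that 1) implies 2) and 3). Each of these implies 4), which implies 5). Assume 5). Then $\C(\La)$ is topological. The triangle \eqref{eq:triangle} gives a standard sequence in $\T(\La)$, and hence a conflation
\[
T\xrightarrow{\eps\otimes1}T\xrightarrow{g\otimes1}Z
\]
in $\C(\La)$. We also have the conflation $T\to0\to\Sigma T$, and $\I_\La(\Sigma T,T)=0$. For $r\in R$, the endomorphism $1\otimes r$ of $T$ commutes with $\eps\otimes1$. So Lemma~\ref{lem:cone} yields a ring homomorphism
\[
\sigma\colon R\longrightarrow\End(Z)=\La,\qquad \sigma(r)=c(1\otimes r,1\otimes r).
\]
It satisfies
\[
g\otimes\overline{\sigma(r)}=\sigma(r)\circ(g\otimes1)=(g\otimes1)\circ(1\otimes r)=g\otimes r .
\]
Since $g\neq0$, the map $\sigma$ is a section. This proves 1).
\end{proof}

\section{Examples of locally split thickenings}\label{sec:examples}

We will use two elementary lemmas. The second is the argument behind Sierpi\'nski's theorem \cite{Sierpinski}.

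\begin{lemma}\label{lem:descend}
Let $\psi\colon\La\to\La'$ be a surjective morphism of thickenings and $\sigma$ a section of $\La$. Then there is a section $\sigma'$ of $\La'$ with $\psi\sigma=\sigma'\bar\psi$.
\end{lemma}

\begin{proof}
Suppose that $\bar\psi(r)=0$, and write $r=rsr$. Then $\psi\sigma(r)$ lies in $\eta\La'$ and equals $\psi\sigma(r)\,\psi\sigma(s)\,\psi\sigma(r)$, so it vanishes. Thus $\psi\sigma$ factors through $\bar\psi$.
\end{proof}

\begin{lemma}\label{lem:Sierpinski}
Let $\kappa$ be an infinite cardinal and $I$ a set with $|I|>\kappa$. Given subsets $S_i\subset I$ with $|S_i|<\kappa$ for $i\in I$, there are $i,j\in I$ with $j\notin S_i$ and $i\notin S_j$.
\end{lemma}

\begin{proof}
Choose $J\subset I$ with $|J|=\kappa$, then $j\notin\bigcup_{i\in J}S_i$, and finally $i\in J\setminus S_j$.
\end{proof}

\subsection{Functions on a square}\label{subsec:square}

Let $\kappa$ be an infinite regular cardinal and $I$ a set with $|I|\geq\kappa$. Call a subset of $I$ \emph{small} if it has fewer than $\kappa$ elements. Put $M=M_2(k)$, with matrix units $E_{ab}$. Let $\tau$ be the conjugation by $1+\eta E_{11}$ on $M[\eta]$. It fixes the scalar matrices, and
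\begin{equation}\label{eq:tau}
\tau(E_{12}+\eta z)=E_{12}+\eta z+\eta E_{12}\qquad\text{for all } z\in M .
\end{equation}
For a small set $S\subset I$, let $\La_S$ be the algebra of the functions
\[
f\colon I\times I\times\{0,1\}\longrightarrow M[\eta]
\]
with the following properties:
\begin{itemize}
\item for $i,j\notin S$, the value $f(i,j,s)$ is a scalar matrix independent of $(i,j,s)$;
\item for each $i\in S$, the value $f(i,j,s)$ is independent of $j\notin S$ and of $s$;
\item for each $j\in S$, the value $\tau^{-s}f(i,j,s)$ is independent of $i\notin S$ and of $s$.
\end{itemize}
Recording these constants, together with the values on $S\times S\times\{0,1\}$, gives an isomorphism
\[
\La_S\cong R_S[\eta],\qquad R_S=k\times M^S\times M^S\times M^{S\times S\times\{0,1\}} .
\]
Since $\tau$ fixes the scalars, we have $\La_S\subset\La_{S'}$ for $S\subset S'$. So the union $\La_\kappa(I)$ of the $\La_S$ is a locally split thickening. Its quotient $R$ consists of the functions with values in $M$ which satisfy the three conditions, with $\tau$ omitted, for some small $S$.

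\begin{proposition}\label{prop:square}
If $|I|=\kappa$, then $\La_\kappa(I)$ has a $k$-linear section. If $|I|>\kappa$, then it has no section.
\end{proposition}

\begin{proof}
Suppose that $|I|=\kappa$ and well-order $I$ in type $\kappa$. For $f\in R$, put
\[
\sigma(f)(i,j,s)=\begin{cases}f(i,j,s)&\text{if } i\leq j,\\ \tau^sf(i,j,s)&\text{if } i>j.\end{cases}
\]
As $\kappa$ is regular, $f$ lies in $R_S$ for a small initial segment $S$. Every element of $S$ precedes every element outside $S$, and hence $\sigma(f)\in\La_S$. So $\sigma$ is a $k$-linear section.

Suppose that $|I|>\kappa$ and that $\sigma$ is a section. By Lemma~\ref{lem:descend}, for each point $x$ there is a section $\sigma_x$ of $M[\eta]$ with $\sigma(f)(x)=\sigma_x(f(x))$. Put $y_x=\sigma_x(E_{12})$. For $i\in I$, consider the two elements of $R$ which take the value $E_{12}$ on $\{i\}\times I\times\{0,1\}$, respectively on $I\times\{i\}\times\{0,1\}$, and vanish elsewhere. Their images under $\sigma$ lie in $\La_{S_i}$ for some small set $S_i$ containing $i$. This means that
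\[
y_{(i,j,1)}=y_{(i,j,0)}\ \text{ if } j\notin S_i,\qquad\quad y_{(i,j,1)}=\tau(y_{(i,j,0)})\ \text{ if } i\notin S_j .
\]
By Lemma~\ref{lem:Sierpinski}, both equalities hold for some pair $(i,j)$. This contradicts \eqref{eq:tau}.
\end{proof}

\subsection{Weyl skew fields}\label{subsec:Weyl}

For a finite set $S$, let $W_S$ be the $k[\eta]$-algebra generated by elements $p_i,q_i,p_i',q_i'$, where $i\in S$, subject to
\[
[p_i,q_i]=[p_i',q_i']=1,\qquad [p_i,p_j']=\eta\quad\text{for all } i,j\in S,
\]
all other pairs of generators being required to commute. Replacing $p_i$ by $p_i+\eta\sum_{j\in S}q_j'$ shows that $W_S\cong A_S[\eta]$, where $A_S$ is a Weyl algebra over $k$. The latter is an Ore domain; let $D_S$ be its skew field of fractions. Inverting the elements of $W_S\setminus\eta W_S$ yields a split thickening $\La_S\cong D_S[\eta]$, which is functorial for injections of finite sets.

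For an infinite set $I$, let $\La^{\mathrm W}(I)$ be the union of the $\La_S$ over the finite subsets $S\subset I$. It is a locally split thickening whose quotient is a skew field $D_I$.

\begin{proposition}\label{prop:Weyl}
If $I$ is countable, then $\La^{\mathrm W}(I)$ has a $k$-linear section. If $I$ is uncountable, then it has no section.
\end{proposition}

\begin{proof}
For $I=\mathbb N$, the elements
\[
p_i+\eta\sum_{j\leq i}q_j',\qquad q_i,\qquad p_j'-\eta\sum_{i<j}q_i,\qquad q_j'
\]
satisfy the relations of the Weyl algebra. The resulting homomorphism sends non-zero elements to units, since $\La^{\mathrm W}(I)$ is local. So it extends to a section.

Let $I$ be uncountable and $\sigma$ a section. Write $\sigma(\bar p_i)=p_i+\eta f_i$ and $\sigma(\bar p_i')=p_i'+\eta f_i'$, with $f_i,f_i'\in D_{S_i}$ for a finite set $S_i$. Since $\bar p_i$ and $\bar p_j'$ commute, we have
\[
1+[\bar p_i,f_j']+[f_i,\bar p_j']=0\qquad\text{in } D_I .
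\]
Both commutators vanish if $i\notin S_j$ and $j\notin S_i$. This contradicts Lemma~\ref{lem:Sierpinski}.
\end{proof}

\subsection{Trees}\label{subsec:trees}

A \emph{tree} is a non-empty set $\tree$ of finite sequences of natural numbers which is closed under initial segments. Put $K=k(x)$. For $n\geq0$, let $B_n$ be the commutative $K$-algebra freely generated by idempotents $b_v$, where $v$ runs through the nodes of $\tree$ of length $n$. It is regular. Let $\pi\colon B_{n+1}\to B_n$ be the $K$-algebra map which sends $b_v$ to $b_w$, where $w$ is the parent of $v$. The algebra $B_0$ has one generator. Let $p_0,p_1\colon B_0\to K$ be the $K$-algebra maps sending it to $0$ and $1$. Let $\partial$ be the derivation $d/dx$ of $K$, extended to $B_n$ by $\partial b_v=0$. Let $\phi$ be the $k[\eta]$-algebra automorphism of $K[\eta]$ with $\phi(a)=a+\eta\,\partial a$ for $a\in K$.

Let $A\subset\prod_nB_n[\eta]$ be the algebra of the sequences which are eventually equal to a constant in $k[\eta]$. Put $B_*=K$. For $n\in\mathbb N\cup\{*\}$, define homomorphisms $\rho_n\colon A\to M_2(B_n[\eta])$ by
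\[
\rho_n(a)=\diag(a_n,\pi a_{n+1})\quad(n\in\mathbb N),\qquad \rho_*(a)=\diag(p_0a_0,\phi\,p_1a_0).
\]
Let $\La_\tree$ be the algebra of the pairs $(a,f)$, where $a\in A$ and $f$ is a family of matrices $f_{n,m}\in M_2(B_n[\eta])$, indexed by $n\in\mathbb N\cup\{*\}$ and $m\in\mathbb N$, such that $f_{n,m}=\rho_n(a)$ for all but finitely many pairs $(n,m)$.

Bounding the index from which $a$ is constant, and the set of exceptional pairs, writes $\La_\tree$ as the union of an increasing sequence of subalgebras. Each of them is a finite product of algebras $k[\eta]$, $B_n[\eta]$ and $M_2(B_n[\eta])$. So $\La_\tree$ is a locally split thickening. It is countable if $k$ is.

\begin{proposition}\label{prop:tree}
The thickening $\La_\tree$ is split if and only if $\tree$ has an infinite branch.
\end{proposition}

\begin{proof}
We show that both conditions are equivalent to the existence of elements $\delta_n\in B_n$ with
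\begin{equation}\label{eq:delta}
\delta_n=\pi\delta_{n+1}\quad(n\in\mathbb N),\qquad p_0\delta_0=p_1\delta_0+1 .
\end{equation}

Let $\sigma$ be a section. By Lemma~\ref{lem:descend}, it induces sections $\sigma_n$ of $B_n[\eta]$ and $\sigma_{n,m}$ of $M_2(B_n[\eta])$ on the components. Write $\sigma_n(x)=x+\eta\delta_n$. The element $\sigma_{n,m}(x\cdot1)$ commutes with $\eta$ and with the image of $\sigma_{n,m}$. These generate the matrix ring, so it is a scalar matrix.

Fix $n\in\mathbb N$. Let $r$ be an element $(a,f)$ of the quotient of $\La_\tree$ with $a_n=a_{n+1}=x$ and $f_{n,m}=x\cdot1$ for all $m$. For large $m$, the $(n,m)$-component of $\sigma(r)$ is $\diag(x+\eta\delta_n,\,x+\eta\,\pi\delta_{n+1})$. It is scalar, so $\delta_n=\pi\delta_{n+1}$. The same argument for the index $*$ and $a_0=x$ shows that $\diag(x+\eta\,p_0\delta_0,\,x+\eta(p_1\delta_0+1))$ is scalar. Thus \eqref{eq:delta} holds.

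Conversely, assume \eqref{eq:delta} and put $\delta_*=p_0\delta_0$. The maps $b\mapsto b+\eta\,\delta_n\partial b$ are $k$-linear sections of the $B_n[\eta]$, including $n=*$. Apply them to all components, entrywise on matrices. By \eqref{eq:delta}, they are compatible with the maps $\rho_n$, so they define a section of $\La_\tree$.

If $(v_n)$ is an infinite branch, then $\delta_n=-b_{v_n}$ solves \eqref{eq:delta}. Conversely, view a solution $\delta_n$ as a function of finitely many variables $b_v\in\{0,1\}$. By the last equation, $\delta_0$ depends on the variable of the root. If $\delta_n=\pi\delta_{n+1}$ depends on $b_w$, then $\delta_{n+1}$ depends on $b_v$ for some child $v$ of $w$. Choosing such children successively gives an infinite branch.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{There are no axioms}

\begin{theorem}\label{thm:noaxioms}
Let $\kappa$ be an infinite regular cardinal and let $J\subset I$ be sets with $|J|=\kappa<|I|$. Put $\La=\La_\kappa(I)$ and $\La'=\La_\kappa(J)$. For $\kappa=\aleph_0$, one may instead take $\La=\La^{\mathrm W}(I)$ and $\La'=\La^{\mathrm W}(J)$.
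\begin{itemize}
\item[1)] $\T(\La')$ is the perfect derived category of a $k$-algebra, and $\C(\La')$ is algebraic.
\item[2)] Neither $\T(\La)$ nor $\C(\La)$ is topological.
\item[3)] $\T(\La')$ and $\T(\La)$ satisfy the same sentences of $L_{\infty,\kappa}$. So do $\C(\La')$ and $\C(\La)$.
\end{itemize}
For the Weyl thickenings, all four categories are Krull--Schmidt.
\end{theorem}

\begin{proof}
Parts 1) and 2) follow from Theorem~\ref{thm:criterion} and Propositions~\ref{prop:square} and~\ref{prop:Weyl}. If $R$ is a skew field, then the objects of $\I_\La$ have local endomorphism rings, which gives the last assertion.

Let us prove 3). In both families, $\La$ is the union of the $\La_S$ over the small subsets $S\subset I$, and $\La'$ identifies with the union over the small subsets $S\subset J$. A permutation $\gamma$ of $I$ induces an automorphism of $\La$ which takes $\La_S$ to $\La_{\gamma S}$. It fixes $\La_S$ pointwise if $\gamma$ fixes $S$ pointwise. By Lemma~\ref{lem:triangles}~a), it induces an automorphism of the structure $\T(\La)$. We use the following observation.
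\begin{itemize}
\item[$(*)$] For small sets $S\subset J$ and $S'\subset I$, there is a permutation $\gamma$ of $I$ which fixes $S$ pointwise and maps $S'$ into $J$.
\end{itemize}

First, $\T(\La')$ is a substructure of $\T(\La)$. Indeed, consider a sequence in $\T(\La_S)$, with $S\subset J$, which is distinguished in $\T(\La)$. By Lemma~\ref{lem:triangles}~b), it is distinguished in $\T(\La_{S'})$ for some small $S'\supset S$. Applying $(*)$, we see that it is distinguished in $\T(\La_{\gamma S'})$, and hence in $\T(\La')$.

Now we show by induction on a formula $\varphi$ of $L_{\infty,\kappa}$ that a tuple $\underline a$ from $\T(\La')$ satisfies $\varphi$ in $\T(\La')$ if and only if it does in $\T(\La)$. Only the existential quantifier needs an argument. Suppose that $\psi(\underline a,\underline b)$ holds in $\T(\La)$. Both tuples have fewer than $\kappa$ entries and $\kappa$ is regular. So $\underline a$ lies in some $\T(\La_S)$ with $S\subset J$ small, and $\underline b$ lies in some $\T(\La_{S'})$. For $\gamma$ as in $(*)$, the formula $\psi(\underline a,\gamma\underline b)$ holds in $\T(\La)$, and $\gamma\underline b$ lies in $\T(\La')$. By the induction hypothesis, it holds in $\T(\La')$. This completes the induction.

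The same argument applies to $\C(\La')\subset\C(\La)$, whose extensions are morphisms of $\T(\La')$ and $\T(\La)$.
\end{proof}

\begin{remark}\label{rmk:higher}
For $\La=\La_\kappa(I)$, part 3) remains true if the language also has symbols for the distinguished $n$-triangles of \cite{Kunzer,Maltsiniotis}. To see this, let $\sigma_S$ be the section of $\La_S$ given in Subsection~\ref{subsec:square}. For $S\subset S'$, the restrictions of $\sigma_S$ and $\sigma_{S'}$ to $R_S$ are conjugate by a unit $v\in1+\eta\La_{S'}$. Namely, $v$ takes the value $(1+\eta E_{11})^s$ at the points $(i,j,s)$ with $i\in S'\setminus S$ and $j\in S$, and the value $1$ elsewhere. Since $\N\J=0=\J\N$, placing $v$ on the shifts of $Z$ and the identity on all other objects gives an isomorphism between $\T(\La_S)\to\T(\La_{S'})$ and the base change functor. It commutes with $\Sigma$.

Hence the distinguished $n$-triangles of the categories $\H^b(\proj R_S[\eps])$ are compatible and define such a class in $\T(\La)$. The sections $\sigma_S$ are permuted by the permutations of $I$, so the proof above applies unchanged. For initial segments $S$ of $J$, the section of Proposition~\ref{prop:square} is conjugate to $\sigma_S$ in the same way. So in $\T(\La')$ we obtain the usual $n$-triangles of the perfect derived category.
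\end{remark}

\begin{theorem}\label{thm:CH}
Put $\La=\La_{\aleph_1}(\mathbb R)$. If $2^{\aleph_0}=\aleph_1$, then $\T(\La)$ and $\C(\La)$ are algebraic. If $2^{\aleph_0}>\aleph_1$, then neither is topological.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:criterion} with Proposition~\ref{prop:square}.
\end{proof}

\subsection{Countable categories}

\begin{corollary}\label{cor:union}
There is an increasing sequence of algebraic $k$-linear triangulated categories, with faithful triangle functors as inclusions, whose union is not topological. It can be chosen countable if $k$ is countable.
\end{corollary}

\begin{proof}
Take $\T(\La_\tree)$ for the tree with a single node, and apply Theorem~\ref{thm:criterion} and Proposition~\ref{prop:tree}.
\end{proof}

The trees form a closed subspace of the Cantor space of all sets of finite sequences. The set of trees with an infinite branch is complete analytic, and in particular not Borel, cf.~\cite[Theorem 27.1]{Kechris}.

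\begin{theorem}\label{thm:countable}
Let $k$ be countable. Let $\Phi$ be a countable set of sentences of $L_{\omega_1,\omega}$ which hold in all countable algebraic triangulated categories. Then there is a countable $k$-linear triangulated category which satisfies $\Phi$ and is not topological. In particular, some countable triangulated category which is not topological has the same first-order theory as an algebraic one.
\end{theorem}

\begin{proof}
All the structures $\T(\La_\tree)$ are contained in the countable set underlying $\T(\La_{\mathsf u})$, where $\mathsf u$ is the tree of all finite sequences. The thickening $\La_\tree$ is the directed union of the $\La_{\tree'}$ over the finite subtrees $\tree'\subset\tree$. So a given element belongs to $\T(\La_\tree)$ if and only if it belongs to some $\T(\La_{\tree'})$. By Lemma~\ref{lem:triangles}, the same holds for the property that a given tuple satisfies a given relation. These are therefore open conditions on $\tree$.

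Quantifiers range over a fixed countable set. By induction on formulas, the set of trees for which a given tuple lies in $\T(\La_\tree)$ and satisfies a given formula of $L_{\omega_1,\omega}$ is thus Borel. Hence
\[
\mathcal P=\{\tree\mid\T(\La_\tree)\text{ satisfies }\Phi\}
\]
is Borel. By Proposition~\ref{prop:tree} and Theorem~\ref{thm:criterion}, it contains all trees with an infinite branch. Since these do not form a Borel set, $\mathcal P$ contains a tree $\tree$ without an infinite branch. By the same two results, $\T(\La_\tree)$ is not topological.

For the last assertion, let $\Phi$ be the set of first-order sentences true in all algebraic triangulated categories. Every first-order sentence true in $\T(\La_\tree)$ then holds in some algebraic triangulated category. So an ultraproduct of such categories has the same first-order theory as $\T(\La_\tree)$. It is algebraic by Lemma~\ref{lem:ultra}.
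\end{proof}

\subsection{Categories with finite groups of morphisms}

Let $\C$ be an extriangulated category in which all groups $\Hom(A,B)$ and $\E(A,B)$ are finite. A \emph{fragment} of $\C$ is a full subcategory $\F$ with finitely many objects, together with the restriction of $\E$ and the list of the $\E$-triangles whose terms lie in $\F$. It is a finite structure. We call it \emph{realisable} if there are an algebraic triangulated category $\D$, a fully faithful functor $G\colon\F\to\D$ which is additive on morphisms, and a natural isomorphism $\E(C,A)\cong\D(GC,\Sigma GA)$, which send the listed $\E$-triangles to distinguished triangles.

\begin{theorem}\label{thm:finite}
The category $\C$ is algebraic if and only if all its fragments are realisable. Consequently, there is a set of first-order sentences which, among the extriangulated categories with finite groups of morphisms and extensions, is satisfied exactly by the algebraic ones.
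\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:Chen}. Conversely, choose a realisation $G_\F\colon\F\to\D_\F$ of each fragment. Let $U$ be an ultrafilter on the set of fragments which contains, for each object $A$, the set of fragments containing $A$. The ultraproduct $\D$ of the $\D_\F$ is algebraic by Lemma~\ref{lem:ultra}. The $G_\F$ define an additive functor $G\colon\C\to\D$. A finite group equals its own ultrapower, so we have
\[
\D(GA,GB)\cong\Hom_\C(A,B),\qquad \D(GC,\Sigma GA)\cong\E(C,A).
\]
Each $\E$-triangle belongs to $U$-almost all fragments and is therefore sent to a distinguished triangle. Hence $G$ is an equivalence of extriangulated categories onto an extension-closed subcategory of $\D$. By Theorem~\ref{thm:Chen}, the category $\C$ is algebraic.

For each non-realisable finite structure, the assertion that no fragment is isomorphic to it is a first-order sentence. These sentences form the required set.
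\end{proof}

For a category which is Hom-finite and $\E$-finite over an infinite field $k$, with linear realisations, the same argument yields a full embedding only after extending the scalars to an ultrapower of $k$. We do not know whether the extension of scalars can be avoided.

\subsection{Application to $0$-Auslander categories}

Let $\C$ be a $0$-Auslander extriangulated category in the sense of \cite{GNP}, and let $\mathcal Q$ be its subcategory of projective-injectives. Confirming the algebraic case of a conjecture from \cite{FGPPP}, Chen \cite[Theorem~D]{ChenII} proves that if $\C$ is algebraic, then there is an equivalence of extriangulated categories
\begin{equation}\label{eq:FGPPP}
\C/[\inj\C\to\proj\C]\simeq\H^{[-1,0]}(\proj\C/[\mathcal Q]).
\end{equation}

\begin{corollary}\label{cor:FGPPP}
For a locally split thickening $\La$, the category $\C(\La)$ is $0$-Auslander, and an equivalence \eqref{eq:FGPPP} exists for it if and only if $\La$ is split. In particular:
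\begin{itemize}
\item[a)] every set of infinitary sentences which holds in all algebraic $0$-Auslander categories holds in a $0$-Auslander category for which \eqref{eq:FGPPP} fails;
\item[b)] for $\C=\C(\La_{\aleph_1}(\mathbb R))$, the existence of \eqref{eq:FGPPP} is equivalent to the continuum hypothesis.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\Hom(T,\Sigma^nT)=0$ in $\T(\La)$ for $n\neq0$. Every object $A$ of $\C(\La)$ comes from a two-term complex over a split subthickening. So there are conflations $P_1\to P_0\to A$ and $A\to\Sigma P_1\to\Sigma P_0$ with $P_0,P_1\in\add T$. It follows that the projectives form $\add T\simeq\proj R[\eps]$, that the injectives form $\add\Sigma T$, and that $\mathcal Q=0$. Together with the conflations $P\to0\to\Sigma P$, this shows that $\C(\La)$ is $0$-Auslander.

Since $\Hom(\Sigma T,T)=0$, the ideal $[\inj\C\to\proj\C]$ vanishes. Thus \eqref{eq:FGPPP} is statement 3) of Theorem~\ref{thm:criterion}. Parts a) and b) now follow from Theorem~\ref{thm:noaxioms} and Proposition~\ref{prop:square}.
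\end{proof}

\end{document}
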